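\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\renewcommand\S{{\mathcal S}}
\newcommand\W{{\mathcal W}}

\title{A short proof of the characterization and enumeration\\ of permutations realized by a shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Elizalde determined how many symbols an infinite word needs if its first $n$ shifts are to be ordered according to a given permutation, and he counted the permutations that need exactly $N$ symbols. We derive both theorems from one bijection. For a word $w$ of length $n-1$, the infinite powers of the suffixes of $w$ divide the set of infinite words into gaps, and these gaps correspond to the permutations that satisfy a certain chain of inequalities with $w$. The main step is a short induction modeled on the Euclidean algorithm.
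\end{abstract}

\noindent{\bf Key words.} shift, allowed pattern, primitive word

\noindent{\bf AMS subject classifications.} Primary 05A05; Secondary 05A15, 37B10, 68R15

\section{Introduction and definitions}

The first $n$ points of an orbit of a map on a totally ordered set, when they are distinct, determine a permutation. For the shift on $N$ symbols, the question of which permutations arise was studied by Amig\'o, Elizalde and Kennel~\cite{AEK} and answered by Elizalde~\cite{Eli}. His answer has two parts: a formula for the least number of symbols that a permutation requires \cite[Theorem~2.1]{Eli}, and a formula for the number of permutations of each length that require $N$ symbols \cite[Theorem~5.13]{Eli}. This paper contains a short, self-contained proof of both.

In~\cite{Eli}, the first formula is proved by writing down a word of the form $up^m0^\infty$ or $up^m(N{-}1)^\infty$, showing that $p$ is primitive, and studying where a high power of $p$ can occur in this word. The second is proved by classifying such words according to the number of symbols that their patterns require. This takes two separate enumerations, depending on the last entry of the pattern. The characterization was later extended to signed shifts by Archer~\cite{Arc} and by Elizalde and Moore~\cite{EM}. The latter paper also builds explicit words, and then describes by intervals all the words that induce a pattern. Charlier and Steiner~\cite[Section~4]{CS} give a similar description for the alternating order. To decide when their interval is nonempty, they prove a weak inequality between its endpoints and treat the case of equality with a primitivity lemma.

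The closest works to ours are \cite{EM} and~\cite{CS}. We take from them the idea of fixing the first $n-1$ letters and letting the rest of the word range over an interval with periodic endpoints. Counting such intervals by means of primitive words is the method of~\cite{EM} for the negative shift. Our simplification has two sources. First, Lemma~\ref{lem:euclid} gives the strict inequality between the endpoints directly, so that the characterization needs no explicit word, no primitivity and no analysis of overlaps. Second, we encode the exceptional cases of~\cite{Eli} as the two ends of a single chain of inequalities, after which the enumeration is one double count.

In Section~\ref{sec:symbols} we prove the characterization, and in Section~\ref{sec:count} the enumeration. Section~\ref{sec:cons} contains two consequences of the counting formula.

\subsection{Shifts and their patterns}

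Throughout, $n,N\ge2$, and $\S_n$ is the set of permutations of $\{1,\dots,n\}$. Let $\W_N$ be the set of infinite words over $\{0,\dots,N-1\}$. Words, as well as pairs of integers, are compared lexicographically. The {\em shift} on $\W_N$ deletes the first letter of a word.

By a {\em prefix} we mean a word $w=w_1\dots w_{n-1}$ over $\{0,\dots,N-1\}$. Its suffixes are denoted by
$$u_i=w_iw_{i+1}\dots w_{n-1}\qquad(1\le i\le n),$$
where $u_n$ is empty. Each element of $\W_N$ can be written as $wz$ with $w$ a prefix and $z\in\W_N$, and then its orbit under the shift begins $u_1z,u_2z,\dots,u_nz=z$. We say that $wz$ {\em induces} $\pi\in\S_n$ if
\begin{equation}\label{eq:induce}
\pi(i)<\pi(j)\ \Longrightarrow\ u_iz<u_jz\qquad(1\le i,j\le n).
\end{equation}
In this case $\pi$ is {\em realized} by the shift on $N$ symbols. Let $N(\pi)$ be the least $N$ for which this happens. Since $\W_N\subset\W_{N+1}$, the shift on $N$ symbols realizes $\pi$ exactly when $N\ge N(\pi)$.

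\subsection{Periodic and primitive words}

For a nonempty finite word $u$, write $u^\infty=uuu\cdots$. The word $u$ is {\em primitive} if it is not a power of a shorter word. We use three textbook facts~\cite{Lot}, and only for the enumeration: every nonempty word is a power of a primitive word; distinct primitive words have distinct infinite powers; and the number of primitive words of length $t$ on $N$ letters is $\psi_N(t)=\sum_{e\mid t}\mu(e)N^{t/e}$, with $\mu$ the M\"obius function.

\section{The least number of symbols that realize a permutation}\label{sec:symbols}

Given $\pi\in\S_n$, list the indices $1,\dots,n-1$ as $i_1,\dots,i_{n-1}$ so that $\pi(i_1)<\dots<\pi(i_{n-1})$, and set
$$(s_0,s_1,\dots,s_n)=\bigl(1,\ \pi(i_1+1),\ \dots,\ \pi(i_{n-1}+1),\ n\bigr).$$
Let $d(\pi)$ be the number of $k\in\{0,\dots,n-1\}$ such that $s_k\ge s_{k+1}$. We have $d(\pi)\ge1$, because $n+1$ elements of $\{1,\dots,n\}$ cannot increase strictly.

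\begin{theorem}[\cite{Eli}]\label{th:char}
For every $\pi\in\S_n$, we have $N(\pi)=1+d(\pi)$.
\end{theorem}

For instance, $\pi=436152$ has the sequence $(1,5,6,3,2,1,6)$, so $N(\pi)=4$.

In~\cite{Eli} the formula is written $1+|A(\pi)|+\Delta(\pi)$. To compare the two, let $\hat\pi(a)$ be the entry that follows $a$ in $\pi$, for $a\ne b:=\pi(n)$. Then $A(\pi)$ consists of the $a<n$ with $b\notin\{a,a+1\}$ and $\hat\pi(a)>\hat\pi(a+1)$. The term $\Delta(\pi)$ is $1$ in the following mutually exclusive cases, and $0$ otherwise:
\begin{center}
(I) $1<b<n$ and $\hat\pi(b-1)>\hat\pi(b+1)$;\qquad
(II) $\pi$ ends in $2,1$;\qquad
(III) $\pi$ ends in $n-1,n$.
\end{center}
Now $s_1,\dots,s_{n-1}$ are the values $\hat\pi(a)$ in increasing order of $a$, so their descents are accounted for by $A(\pi)$ and case~(I). Since $\hat\pi(a)\ne a$, the inequality $s_0\ge s_1$, that is $s_1=1$, holds exactly in case~(II). Likewise, $s_{n-1}\ge s_n$ holds exactly in case~(III). Hence $d(\pi)=|A(\pi)|+\Delta(\pi)$.

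\medskip

Call a prefix $w$ and a permutation $\pi\in\S_n$ {\em compatible} if
\begin{equation}\label{eq:chain}
(0,1)<(w_{i_1},s_1)<(w_{i_2},s_2)<\dots<(w_{i_{n-1}},s_{n-1})<(N-1,n).
\end{equation}
This chain is a compact form of the required inequalities of~\cite{Eli} and of the segmentations of~\cite{Arc,EM}. We begin with two elementary lemmas.

\begin{lemma}\label{lem:bars}
The number of prefixes compatible with $\pi$ is the coefficient of $x^N$ in $x^{1+d(\pi)}/(1-x)^n$. In particular, such a prefix exists if and only if $N\ge1+d(\pi)$.
\end{lemma}

\begin{proof}
Choosing $w$ amounts to choosing the $n$ successive differences of the first coordinates in~\eqref{eq:chain}, whose sum is $N-1$. The chain holds if and only if these are at least $1$ at the $d(\pi)$ places where $s_k\ge s_{k+1}$, and at least $0$ elsewhere. So we are counting $n$-tuples of nonnegative integers with sum $N-1-d(\pi)$.
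\end{proof}

The second lemma is well known; see for example \cite{CS,PZ}.

\begin{lemma}\label{lem:sign}
Let $u$ be a nonempty finite word and $z$ an infinite word. Then $uz$ is less than, equal to, or greater than $z$ according as $u^\infty$ is less than, equal to, or greater than $z$.
\end{lemma}

\begin{proof}
If $uz<z$, then prepending $u$ repeatedly gives $z>uz>u^2z>\cdots$. These words converge letter by letter to $u^\infty$, so $u^\infty\le uz<z$. In the same way, $uz>z$ gives $u^\infty>z$, and $uz=z$ gives $u^\infty=z$. The three cases are exhaustive, so the converses follow.
\end{proof}

By Lemma~\ref{lem:bars}, it suffices to show that $w$ is compatible with $\pi$ if and only if some word $wz$ induces $\pi$. The two directions give the two bounds on $N(\pi)$.

\subsection{Proof of $N(\pi)\ge1+d(\pi)$}

\begin{lemma}\label{lem:nec}
If $wz$ induces $\pi$, then $w$ is compatible with $\pi$.
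\end{lemma}

\begin{proof}
If $i,j<n$ and $\pi(i)<\pi(j)$, then $w_iu_{i+1}z<w_ju_{j+1}z$, so $(w_i,\pi(i+1))<(w_j,\pi(j+1))$. This gives the inner inequalities of~\eqref{eq:chain}. If $w_i=0$, then $u_iz=0u_{i+1}z\le u_{i+1}z$ by Lemma~\ref{lem:sign}, since $0^\infty$ is the least word. Thus $\pi(i+1)\neq1$. Similarly, $w_i=N-1$ implies $\pi(i+1)\ne n$. This gives the two outer inequalities.
\end{proof}

\subsection{Proof of $N(\pi)\le1+d(\pi)$}

Let $w$ be compatible with $\pi$. Write $u\prec v$ if the finite words $u$ and $v$ differ at a position that both have, and $u$ has the smaller letter at the first such position. In that case, every infinite word beginning with $u$ is less than every infinite word beginning with $v$.

If $i,j<n$ and $\pi(i)<\pi(j)$, then~\eqref{eq:chain} says that either $w_i<w_j$, or $w_i=w_j$ and $\pi(i+1)<\pi(j+1)$. Repeating this until an index reaches $n$, as in~\cite{CS}, we obtain the following rule.

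\begin{quote}
{\bf Cancellation rule.} Let $1\le i,j\le n$ with $\pi(i)<\pi(j)$, and let $m=n-\max(i,j)$. Either $u_i\prec u_j$, or else $u_i$ and $u_j$ have the same first $m$ letters and $\pi(i+m)<\pi(j+m)$.
\end{quote}

The next lemma is the main step. Its proof removes the shorter of two words from the front of the longer one. That this preserves the order of their infinite powers is a known fact (see~\cite{DRR}), which we rederive from Lemma~\ref{lem:sign}.

\begin{lemma}\label{lem:euclid}
If $\pi(i)<\pi(n)<\pi(j)$, then $u_i^\infty<u_j^\infty$.
\end{lemma}

\begin{proof}
We use strong induction on the total length of $u_i$ and $u_j$. If $u_i\prec u_j$, we are done. Otherwise the second alternative of the cancellation rule holds.

If $i<j$, it says that $u_i=u_ju_k$, where $k=i+n-j$ satisfies $i<k<n$ and $\pi(k)<\pi(n)$. The induction hypothesis for $(k,j)$ gives the first inequality in
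$$u_k^\infty<u_j^\infty\ \Longrightarrow\ u_ku_j^\infty<u_j^\infty\ \Longrightarrow\ u_iu_j^\infty<u_j^\infty\ \Longrightarrow\ u_i^\infty<u_j^\infty.$$
Here the middle step prepends $u_j$ to both sides, and the other two steps are Lemma~\ref{lem:sign}.

If $j<i$, it says that $u_j=u_iu_k$, where $k=j+n-i$ satisfies $j<k<n$ and $\pi(n)<\pi(k)$. Starting from the induction hypothesis for $(i,k)$, we get in the same way
\[u_k^\infty>u_i^\infty\ \Longrightarrow\ u_ku_i^\infty>u_i^\infty\ \Longrightarrow\ u_ju_i^\infty>u_i^\infty\ \Longrightarrow\ u_j^\infty>u_i^\infty.\qedhere\]
\end{proof}

For any prefix $w$, consider the finite set of periodic words
$$P(w)=\{0^\infty,\ (N{-}1)^\infty,\ u_1^\infty,\ \dots,\ u_{n-1}^\infty\}.$$
A {\em gap} of $w$ is the set of words of $\W_N$ lying strictly between two consecutive elements $\alpha<\beta$ of $P(w)$. Every gap is nonempty. Indeed, $\alpha$ is periodic and different from $(N{-}1)^\infty$, so it has infinitely many letters smaller than $N-1$, and we may increase one that comes after the first position where $\alpha$ and $\beta$ differ. The following statement therefore completes the proof of Theorem~\ref{th:char}.

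\begin{proposition}\label{prop:gap}
If $w$ is compatible with $\pi$, then there is a gap $G_\pi$ of $w$ such that $wz$ induces $\pi$ for every $z\in G_\pi$.
\end{proposition}

\begin{proof}
Write $P(w)=L\cup R$, where
$$L=\{0^\infty\}\cup\{u_i^\infty:\pi(i)<\pi(n)\},\qquad R=\{(N{-}1)^\infty\}\cup\{u_j^\infty:\pi(j)>\pi(n)\}.$$
We claim that $\max L<\min R$. If $1<\pi(n)<n$, this is Lemma~\ref{lem:euclid}. If $\pi(n)=1$, then $L=\{0^\infty\}$, and $w_{n-1}\ne0$ because $(w_{n-1},\pi(n))>(0,1)$ by~\eqref{eq:chain}. Every $u_j$ with $j<n$ contains the letter $w_{n-1}$, so $0^\infty\notin R$. Similarly, if $\pi(n)=n$, then $R=\{(N{-}1)^\infty\}$ and $w_{n-1}\ne N-1$, so $(N{-}1)^\infty\notin L$.

Hence the words strictly between $\max L$ and $\min R$ form a gap $G_\pi$. For $z\in G_\pi$, Lemma~\ref{lem:sign} gives $u_iz<z$ when $\pi(i)<\pi(n)$, and $z<u_jz$ when $\pi(n)<\pi(j)$. This is~\eqref{eq:induce} for the pairs in which one index is $n$. For any other pair with $\pi(i)<\pi(j)$, the cancellation rule either gives $u_iz<u_jz$ at once, or reduces it to~\eqref{eq:induce} for the pair $(i+m,j+m)$, in which one index is $n$.
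\end{proof}

\begin{example}
For $\pi=436152$ and $N=4$, the only compatible prefix is $w=10302$. The gap $G_\pi$ is given by $(02)^\infty<z<(0302)^\infty$. Taking $z=030^\infty$, we find that $10302030^\infty$ induces $\pi$.
\end{example}

\section{The number of permutations that require $N$ symbols}\label{sec:count}

Let $a_{n,N}=|\{\pi\in\S_n:N(\pi)=N\}|$, and let $b_n(N)$ be the number of compatible pairs $(w,\pi)$ when the alphabet has $N$ letters. We compute $b_n(N)$ by fixing first $w$ and then $\pi$.

\begin{proposition}\label{prop:bij}
For each prefix $w$, the map $\pi\mapsto G_\pi$ is a bijection from the permutations compatible with $w$ to the gaps of $w$. Consequently,
\begin{equation}\label{eq:b}
b_n(N)=(N-2)N^{n-2}+\sum_{t=1}^{n-1}\psi_N(t)N^{n-t-1}.
\end{equation}
\end{proposition}

\begin{proof}
The map is injective, because gaps are nonempty and a word induces at most one permutation. Now let $z$ belong to a gap $G$. If $u_iz=u_jz$ with $i<j$, then deleting $n-j$ letters gives $u_kz=z$ with $k=i+n-j<n$. This means that $z=u_k^\infty\in P(w)$, which is false. So $wz$ induces some $\pi$, and $\pi$ is compatible with $w$ by Lemma~\ref{lem:nec}. By Lemma~\ref{lem:sign}, $z$ lies strictly between the sets $L$ and $R$ that define $G_\pi$. Thus $G=G_\pi$, and the map is onto.

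Every nonempty suffix of $w$ is a power of a primitive suffix of $w$. Hence the number of gaps, $|P(w)|-1$, is one more than the number of primitive suffixes of $w$ other than the one-letter words $0$ and $N-1$. A given word of length $t\le n-1$ is a suffix of $N^{n-t-1}$ prefixes. Summing over the $N^{n-1}$ prefixes, we obtain
\[b_n(N)=N^{n-1}+\sum_{t=1}^{n-1}\psi_N(t)N^{n-t-1}-2N^{n-2}.\qedhere\]
\end{proof}

\begin{example}
For $N=2$ and $w=010$, the set $P(w)$ consists of $0^\infty<(010)^\infty<(10)^\infty<1^\infty$. From left to right, its three gaps correspond to $3412$, $2413$ and $1324$.
\end{example}

\begin{theorem}[\cite{Eli}]\label{th:count}
For all $n,N\ge2$,
$$a_{n,N}=\sum_{i=0}^{N-2}(-1)^i\binom ni\left((N-i-2)(N-i)^{n-2}+\sum_{t=1}^{n-1}\psi_{N-i}(t)(N-i)^{n-t-1}\right).$$
\end{theorem}

\begin{proof}
Sum Lemma~\ref{lem:bars} over $\pi\in\S_n$. Since $1+d(\pi)=N(\pi)\ge2$, we get
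$$\sum_{N\ge2}b_n(N)x^N=\frac{1}{(1-x)^n}\sum_{N\ge2}a_{n,N}x^N.$$
Multiply by $(1-x)^n$, take the coefficient of $x^N$, and substitute~\eqref{eq:b}.
\end{proof}

\section{Two consequences}\label{sec:cons}

The last section of~\cite{Eli} conjectures that $6$ divides $a_{n,N}$ for $n,N\ge3$. It also remarks that the equality $a_{n,n-1}=6$, proved in that paper by examining cycles, is not evident from the counting formula. Both statements follow on regarding~\eqref{eq:b} as a polynomial in $N$. We make no claim of priority for this observation.

\begin{corollary}
Let $n\ge3$. Then $6$ divides $a_{n,N}$ for every $N\ge2$, and $a_{n,n-1}=6$.
\end{corollary}

\begin{proof}
By M\"obius inversion, the polynomials $\psi_x(t)$ are determined by the equations $\sum_{t\mid k}\psi_x(t)=x^k$. In particular $\psi_x(1)=x$ and $\psi_x(2)=x^2-x$, so
$$b_n(x)=3(x-1)x^{n-2}+\sum_{t=3}^{n-1}\psi_x(t)x^{n-t-1}.$$
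If $x\in\{0,1,-1\}$, then $x^k=x$ for odd $k$ and $x^k=x^2$ for even $k$, so the equations force $\psi_x(t)=0$ for all $t\ge3$. Every integer is congruent to $0$ or $\pm1$ modulo $2$, and also modulo $3$. Therefore $6$ divides $\psi_N(t)$ for $t\ge3$. It follows that $6$ divides every $b_n(N)$, and hence every $a_{n,N}$.

The polynomial $b_n$ has degree less than $n$, so $\sum_{i=0}^n(-1)^i\binom ni b_n(n-1-i)=0$. The terms with $i\le n-3$ add up to $a_{n,n-1}$ by Theorem~\ref{th:count}. The next two vanish because $b_n(1)=b_n(0)=0$, and the last one is $(-1)^nb_n(-1)=-6$.
\end{proof}

The entry $a_{8,4}=19426$ in the table of~\cite{Eli}, which is not a multiple of $6$, is a misprint. Theorem~\ref{th:count} gives $a_{8,4}=116364-8\cdot14694+28\cdot738=19476$, and with this value the row $n=8$ of that table adds up to $8!$.

\end{document}
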